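\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[R\"over--Nekrashevych groups with the Haagerup property]
{R\"over--Nekrashevych groups with the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group has the \emph{Haagerup property} if it acts properly by affine isometries on a Hilbert space. Thompson's group $V$ has this property, as does every group defined by a finite similarity structure.

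R\"over's finitely presented simple group is generated by $V$ and the first Grigorchuk group. Its similarity structure is infinite, and it has been an open question whether it has the Haagerup property.

We prove that it does. More generally, the R\"over--Nekrashevych group of a contracting self-similar group $G$ acts properly on $\ell^{p}$ whenever $p \geq 1$ exceeds the conformal dimension of the limit space of $G$. If $G$ is generated by a bounded automaton, then every $p>1$ will do.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Gamma$ be a countable group, and let $1 \leq p < \infty$. An action of $\Gamma$ on $\ell^{p}$ by affine isometries is \emph{proper} if, for each $R$, only finitely many elements move the origin by at most $R$. A group that has such an action for $p=2$ is said to have the \emph{Haagerup property}. Amenable groups and free groups have this property, while infinite groups with property (T) do not; see \cite{CCJJV}.

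Farley \cite{Farley03} proved that Thompson's group $V$ has the Haagerup property. Hughes \cite{Hughes} extended this result to all groups that are defined by finite similarity structures, and Matui \cite{Matui} extended it to the topological full groups of one-sided irreducible shifts of finite type. In each case the group acts on a set, and there is a subset that every element changes by a finite amount. Properness comes from the fact that this amount tends to infinity.

R\"over \cite{Rover} combined $V$ with the first Grigorchuk group, and showed that the result is finitely presented and simple. Nekrashevych \cite{Nek04} associated a group $V_{d}(G)$ in the same way to any self-similar group $G$ of automorphisms of the $d$-ary tree, and later proved that $V_{d}(G)$ is finitely presented if $G$ is contracting \cite{Nek18}. Hughes's theorem covers these groups when $G$ is finite. When $G$ is infinite his construction still gives an action, but $G$ fixes a point. Belk, Hyde, and Matucci \cite{BHM} studied a different action of R\"over's group, built from germs. That action is not proper either, and they recorded the following as an open problem.

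\begin{question} \label{question}
Does R\"over's group have the Haagerup property?
\end{question}

We show that the answer is yes, as a case of a theorem about all contracting groups. The terms in the statement are defined in Section \ref{section:background}.

\begin{main}
Let $G$ be a finitely generated contracting self-similar group acting on the $d$-ary tree, and let $1 \leq p < \infty$. The group $V_{d}(G)$ has a proper affine isometric action on $\ell^{p}$ in each of the following cases:
\begin{enumerate}
\item $p$ is sufficiently large;
\item $G$ is bounded and $p>1$;
\item $p$ is greater than the Ahlfors regular conformal dimension $Q(G)$ of the limit space of $G$.
\end{enumerate}
\end{main}

\begin{corollary} \label{corollary}
The group $V_{d}(G)$ has the Haagerup property if $G$ is generated by a bounded automaton, or if $G$ is finitely generated and contracting with $Q(G)<2$. In particular, this is true of
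\begin{enumerate}
\item R\"over's group, and
\item $V_{d}(G)$, where $G$ is the iterated monodromy group of a postcritically finite rational map of degree $d \geq 2$ whose Julia set is not the whole sphere.
\end{enumerate}
\end{corollary}

Parts (1) and (3) of the theorem are counterparts of theorems of Yu \cite{Yu} and Bourdon \cite{Bourdon} about hyperbolic groups. The condition $Q(G)<2$ is the one under which Matte Bon, Nekrashevych, and Zheng \cite{MBNZ} proved that $G$ is amenable. We make no use of amenability. It would provide a proper action of $G$ on a Hilbert space, but the difficulty is to find an action that extends to $V_{d}(G)$. We do not decide whether $V_{d}(G)$ has the Haagerup property when $Q(G) \geq 2$.

The notation of the proof resembles a device from Farley's work \cite{Farley14} on co-word problems of local similarity groups, which in turn builds on work of Lehnert and Schweitzer \cite{LS}. Farley's witness automata follow a ball through a word in the generators by keeping the address of the ball on a stack. A generator rewrites the top of the stack and leaves a similarity there as a label, and this label is pushed down the stack by a rewriting system. For a finite similarity structure there are only finitely many labels. For us there are infinitely many, and we work with a function on the set of stacks. There are two steps.
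\begin{enumerate}
\item Each element of $V_{d}(G)$ has a \emph{test partition}, made of the largest balls on which its label lies in a given finite set. Only finitely many elements have a test partition of bounded depth.
\item There is a \emph{witness function}, which assigns to every address a probability distribution on a fixed finite set of labels. A change at the top of the stack alters these distributions by a $p$-summable amount.
\end{enumerate}
A witness function gives an action on $\ell^{p}$, and (1) shows that the action is proper. To obtain a witness function, we write random labels on the stack at regular intervals and push them all to the bottom.

Some other ideas are borrowed as well. The passage from a witness function to an action is a weighted form of the constructions in \cite{Farley03, Hughes}. The use of functions of finite $p$-energy follows \cite{Bourdon}. Iterating a partition of unity to get such functions is familiar from analysis on fractals \cite{KZ, Kigami}, and the averaging over scales in the bounded case is related to Carrasco Piaggio's treatment of local cut points \cite{Carrasco}.

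Section \ref{section:background} reviews self-similar groups and fixes notation. Test partitions are the subject of Section \ref{section:test}, and the stack language is introduced in Section \ref{section:stack}. In Section \ref{section:witness} we reduce the theorem to the existence of cutoff functions of small energy. These are constructed in Section \ref{section:cutoffs}, and Section \ref{section:end} completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background} \label{section:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Self-Similar Groups}

Let $X$ be an alphabet with $d \geq 2$ letters. We write $X^{\ast}$ for the tree of finite words, $X^{n}$ for the set of words of length $n$, and $X^{\omega}$ for the Cantor space of infinite sequences. The \emph{ball} with address $\alpha \in X^{\ast}$ is $\alpha X^{\omega}$. A finite set of words is a \emph{complete prefix code} if the corresponding balls partition $X^{\omega}$. Our reference for this section is \cite{Nek05}.

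\begin{definition}
A group $G$ of automorphisms of the rooted tree $X^{\ast}$ is \emph{self-similar} if, for all $g \in G$ and $\alpha \in X^{\ast}$, there is $g|_{\alpha} \in G$ such that
\[ g(\alpha \xi) = g(\alpha)\, g|_{\alpha}(\xi) \quad \text{for all } \xi \in X^{\omega}. \]
The element $g|_{\alpha}$ is the \emph{section} of $g$ at $\alpha$. Sections satisfy $(gh)|_{\alpha} = g|_{h(\alpha)}\, h|_{\alpha}$.

The group $G$ is \emph{contracting} if some finite set contains, for each $g \in G$, the sections of $g$ at all sufficiently long words. The smallest such set is the \emph{nucleus} $\N$.

The group $G$ is \emph{bounded} if, for each $g \in G$, the number of $\alpha \in X^{n}$ with $g|_{\alpha} \neq 1$ is bounded independently of $n$.
\end{definition}

The group generated by the states of a finite bounded automaton is self-similar and bounded, and it is contracting by a theorem of Bondarenko and Nekrashevych \cite{BN}.

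\begin{definition}
The \emph{R\"over--Nekrashevych group} $V_{d}(G)$ consists of the homeomorphisms $\gamma$ of $X^{\omega}$ for which there are complete prefix codes $\{ \alpha_{1}, \ldots, \alpha_{t} \}$ and $\{ \beta_{1}, \ldots, \beta_{t} \}$, and elements $g_{1}, \ldots, g_{t} \in G$, such that
\[ \gamma(\alpha_{i} \xi) = \beta_{i}\, g_{i}(\xi) \quad \text{for all } i \text{ and all } \xi \in X^{\omega}. \]
We call the list of triples $(\alpha_{i}, \beta_{i}, g_{i})$ a \emph{table} for $\gamma$.
\end{definition}

\begin{remark} \label{rem:grig}
The first Grigorchuk group acts on $\{0,1\}^{\ast}$, and has generators $a, b_{1}, b_{2}, b_{3}$. The involution $a$ changes the first letter of a word and has trivial sections at $0$ and $1$. The $b_{i}$ fix the first letter, and their pairs of sections at $0$ and $1$ are $(a,b_{2})$, $(a,b_{3})$, and $(1,b_{1})$, respectively. This group is generated by a bounded automaton, and the associated group $V_{2}(G)$ is \emph{R\"over's group}.
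\end{remark}

\subsection{Limit Spaces}

This subsection is needed only for part (3) of the main theorem.

\begin{definition}
Let $G$ be contracting. For a left-infinite sequence $\zeta$ in $X$, let $\zeta_{n}$ be its suffix of length $n$. Sequences $\zeta$ and $\zeta'$ are \emph{equivalent} if, for each $n$, there is $s \in \N$ with $s(\zeta_{n}) = \zeta'_{n}$. The \emph{limit space} $\J$ is the quotient of the space of left-infinite sequences by this relation. The \emph{tile} $T_{v}$, of \emph{level} $|v|$, is the image in $\J$ of the set of sequences that end with $v$.
\end{definition}

\begin{lemma} \label{lemma:limit} \cite[Chapter 3]{Nek05}
The space $\J$ is compact and metrizable, the tiles are closed, and each equivalence class has at most $|\N|$ elements. Two tiles $T_{v}$ and $T_{w}$ of the same level meet if and only if $w = s(v)$ for some $s \in \N$. \qed
\end{lemma}

\begin{definition}
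For distinct $z, z' \in \J$, let $n(z,z')$ be the largest $n$ such that $z$ and $z'$ lie in two tiles of level $n$ that meet. (The tiles may be equal.) A metric $\varrho_{0}$ on $\J$ is \emph{visual} if there are $C \geq 1$ and $0 < \theta < 1$ such that
\[ C^{-1} \theta^{n(z,z')} \leq \varrho_{0}(z,z') \leq C \theta^{n(z,z')}. \]
A metric $\varrho$ is \emph{Ahlfors $Q$-regular} if there is a Borel measure that gives each ball of radius $t \leq \diam \J$ a mass comparable to $t^{Q}$. The \emph{Ahlfors regular conformal dimension} $Q(G)$ is the infimum of the numbers $Q$ for which some Ahlfors $Q$-regular metric $\varrho$ is quasisymmetrically equivalent to a visual metric $\varrho_{0}$; see \cite{MBNZ}.
\end{definition}

We use two consequences of quasisymmetry. Both $\varrho$ and $\varrho_{0}$ induce the topology of $\J$, and there is a constant $H$ such that
\begin{equation} \label{eq:qs}
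\varrho_{0}(z,y) \leq \varrho_{0}(z,y') \quad \Longrightarrow \quad \varrho(z,y) \leq H \varrho(z,y').
\end{equation}

\subsection{Standing Assumptions}

\begin{convention} \label{conv:S}
From now on $G$ is a finitely generated contracting self-similar group, $\Gamma = V_{d}(G)$, and $1 \leq p < \infty$.

We fix a finite symmetric generating set $S$ of $G$ that contains $1$ and $\N$, and contains all sections of its elements. Such a set exists, because each element of $G$ has only finitely many sections. The word length of $g$ with respect to $S$ is $|g|$.

We also fix $c \geq 1$ such that $(s's)|_{w} \in \N$ whenever $s, s' \in S$ and $w$ has length at least $c$.
\end{convention}

\begin{convention} \label{conv:maps}
We identify a word $\alpha$ with the map $\xi \mapsto \alpha \xi$ of $X^{\omega}$, and we denote composition of maps by juxtaposition. Thus $g\alpha$ is a composition of two maps, whereas $g(\alpha)$ is a word. The definition of a section becomes
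\[ g\alpha = g(\alpha)\, g|_{\alpha}, \]
and a table for $\gamma$ says that $\gamma \alpha_{i} = \beta_{i} g_{i}$.
\end{convention}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Test Partitions} \label{section:test}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition} \label{def:test}
Let $K$ be a finite subset of $G$, and let $\gamma \in \Gamma$. A word $\alpha$ is a \emph{$K$-witness} for $\gamma$ if the map $\gamma \alpha$ is not of the form $\beta g$ with $\beta \in X^{\ast}$ and $g \in K$.

Suppose that $\gamma$ has finitely many $K$-witnesses. Then each $\xi \in X^{\omega}$ has a shortest prefix that is not a $K$-witness. The balls defined by these prefixes form the \emph{test partition} of $\gamma$.
\end{definition}

\begin{proposition} \label{prop:test}
For each finite $K \subseteq G$ and each integer $R \geq 0$, only finitely many elements of $\Gamma$ have at most $R$ $K$-witnesses.
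\end{proposition}

\begin{proof}
Let $\gamma$ be such an element, and let $\alpha_{1}, \ldots, \alpha_{t}$ be the addresses of the balls in its test partition. Every proper prefix of $\alpha_{i}$ is a $K$-witness, so $|\alpha_{i}| \leq R$ and $t \leq d^{R}$. Write $\gamma \alpha_{i} = \beta_{i} g_{i}$, with $g_{i} \in K$. Since $\gamma$ is a bijection, the $\beta_{i}$ form a complete prefix code.

A complete prefix code that contains a word $\beta$ has at least $|\beta|+1$ elements, since another element branches off from $\beta$ after each of its proper prefixes. Hence $|\beta_{i}| < d^{R}$ for all $i$. This leaves finitely many possibilities for the table $(\alpha_{i}, \beta_{i}, g_{i})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A stack language for $V_{d}(G)$} \label{section:stack}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stack words}

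\begin{definition}
A \emph{stack word} is a finite string of letters $x \in X$ and \emph{labels} $[g]$, for $g \in G$. Its left end is the top of the stack. Its \emph{value} is the map of $X^{\omega}$ obtained by composing its symbols. Let $M$ be the monoid of all values.
\end{definition}

The value of a stack word is preserved by the rules
\[ [g]\, x \rightarrow g(x)\, [g|_{x}] \qquad \text{and} \qquad [g][h] \rightarrow [gh]. \]
These are the restriction and multiplication rules of \cite{Farley14}. There, a label is discarded when it reaches the bottom of the stack. We keep it.

\begin{lemma} \label{lemma:stack}
Each $m \in M$ is equal to $\alpha g$ for a unique word $\alpha$ and a unique $g \in G$, called the \emph{address} and the \emph{label} of $m$. Let $M_{n}$ be the set of elements whose address has length $n$.
\begin{enumerate}
\item The monoid $M$ is generated by $X \cup S$. Left multiplication by an element of $M$ is injective, and left multiplication by an element of $G$ permutes each $M_{n}$.
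\item Each $y \in M_{k+n}$ is uniquely of the form $vm$, with $v \in X^{k}$ and $m \in M_{n}$. For $g \in G$, we have $gy = g(v)\,(g|_{v}\, m)$.
\item If $y = um$, with $u \in M_{k}$ and $m \in M_{n}$, then the factorizations of $y$ of this kind are exactly $y = (ug^{-1})(gm)$, one for each $g \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two rules move all labels to the bottom of the stack and combine them, which gives the form $\alpha g$. The image of $\alpha g$ is the ball $\alpha X^{\omega}$. This determines $\alpha$, and then $g$ is determined because $G$ acts faithfully on $X^{\omega}$.

Statements (1) and (2) follow, since the elements of $M$ are injective maps. In (3), the address of $u$ consists of the first $k$ letters of the address of $y$. Any other first factor is therefore $ug^{-1}$ for a unique $g$, and the second factor is then $gm$ by (1).
\end{proof}

\subsection{The action of $\Gamma$}

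\begin{definition}
Let $\Omega = \{ \gamma m \mid \gamma \in \Gamma,\ m \in M \}$. This is a countable set of maps $X^{\omega} \rightarrow X^{\omega}$ that contains $M$, and $\Gamma$ acts on it by composition on the left.
\end{definition}

With few exceptions, an element of $\Gamma$ acts on $M$ by rewriting the top of the stack.

\begin{lemma} \label{lemma:action}
Let $\gamma \in \Gamma$ have the table $(\alpha_{i}, \beta_{i}, g_{i})$. Then $\gamma(\alpha_{i} m) = \beta_{i} g_{i} m$ for all $m \in M$. Suppose that $\omega \in \Omega$ is not of the form $\alpha_{i} m$ for any $i$ and any $m \in M$.
\begin{enumerate}
\item If $\omega \in M$, then its address is a proper prefix of some $\alpha_{i}$.
\item If $\gamma \omega \in M$, then its address is a proper prefix of some $\beta_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the definition of a table. Every word either begins with some $\alpha_{i}$ or is a proper prefix of some $\alpha_{i}$, which proves (1). For (2), note that $\gamma \omega = \beta_{i} m'$ would imply $\omega = \alpha_{i} (g_{i}^{-1} m')$.
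\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Witness Functions} \label{section:witness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{From witness functions to proper actions}

\begin{definition} \label{def:witness}
A \emph{$p$-witness function} is a function $W \colon M \rightarrow [0,1]$ with the following properties.
\begin{enumerate}
\item There is a finite set $L \subseteq G$ such that $W(\alpha g) = 0$ whenever $g \notin L$, and $\sum_{g \in G} W(\alpha g) = 1$ for every $\alpha \in X^{\ast}$.
\item For each $z \in X \cup S$,
\[ \sum_{m \in M} |W(zm) - W(m)|^{p} < \infty. \]
\end{enumerate}
\end{definition}

\begin{remark}
If $G$ is finite, then the constant function $1/|G|$ is a witness function, and the next proposition is essentially Hughes's theorem for $V_{d}(G)$. If $G$ is infinite, the obvious candidate is the characteristic function of $X^{\ast} \subseteq M$. It fails (2) for the Grigorchuk group, because $b_{1}$ has a non-trivial section at each of the words $1^{n}$.
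\end{remark}

\begin{proposition} \label{prop:action}
If there is a $p$-witness function, then $\Gamma$ has a proper affine isometric action on $\ell^{p}(\Omega)$.
\end{proposition}

\begin{proof}
For $z \in M$, define $\Delta_{z}(m) = W(zm) - W(m)$. Then
\[ \Delta_{zz'}(m) = \Delta_{z}(z'm) + \Delta_{z'}(m). \]
By Definition \ref{def:witness}(2) and Lemma \ref{lemma:stack}(1), $\Delta_{z} \in \ell^{p}(M)$ for every $z \in M$.

Extend $W$ to $\Omega$ by zero. Let $\gamma \in \Gamma$ have the table $(\alpha_{i}, \beta_{i}, g_{i})$. For $\omega = \alpha_{i} m$ we have
\[ W(\gamma \omega) - W(\omega) = \Delta_{\beta_{i} g_{i}}(m) - \Delta_{\alpha_{i}}(m), \]
which is a $p$-summable function of $m$. If $\omega$ is not of this form and $W(\gamma \omega) \neq W(\omega)$, then $\omega$ or $\gamma \omega$ is an element of $M$ with label in $L$. By Lemma \ref{lemma:action}, there are finitely many such $\omega$. It follows that
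\[ b(\gamma) = W \circ \gamma^{-1} - W \]
lies in $\ell^{p}(\Omega)$. The formula $\gamma \cdot f = f \circ \gamma^{-1} + b(\gamma)$ therefore defines an affine isometric action on $\ell^{p}(\Omega)$, and
\[ \| \gamma \cdot 0 \|_{p}^{p} = \sum_{\omega \in \Omega} |W(\gamma \omega) - W(\omega)|^{p}. \]

Now let $K = LL^{-1}$, and let $\alpha$ be a $K$-witness for $\gamma$. Choose $g \in L$ with $W(\alpha g) \geq 1/|L|$. If $W(\gamma \alpha g)$ were non-zero, we would have $\gamma \alpha g = \beta h$ with $h \in L$, and so $\gamma \alpha = \beta (hg^{-1})$. This is impossible for a $K$-witness. Each $K$-witness thus contributes at least $|L|^{-p}$ to the sum above, and different witnesses contribute different terms. The action is proper by Proposition \ref{prop:test}.
\end{proof}

\subsection{From cutoffs to witness functions}

\begin{definition} \label{def:cutoff}
A \emph{cutoff} of \emph{depth} $k$ and \emph{radius} $r$ is a function $\varphi \colon M_{k} \rightarrow [0,1]$ such that, for each $v \in X^{k}$, we have $\varphi(v) = 1$, and $\varphi(vg) = 0$ whenever $|g|>r$. Its \emph{energy} is
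\[ \En(\varphi) = \max_{s \in S} \sum_{u \in M_{k}} |\varphi(su) - \varphi(u)|^{p}. \]
We say that $G$ is \emph{$p$-thin} if there is a sequence of cutoffs, all of the same radius $r \geq 1$, whose depths tend to infinity and whose energies tend to zero.
\end{definition}

\begin{proposition} \label{prop:witness}
If $G$ is $p$-thin, then there is a $p$-witness function.
\end{proposition}

\begin{proof}
Let $r$ be as in Definition \ref{def:cutoff}, and let $N$ be the number of $g \in G$ with $|g| \leq r$. We choose one cutoff $\varphi$ of radius $r$, with depth $k \geq 1$ so large and energy so small that
\begin{gather}
g|_{v} \in S \quad \text{whenever } |g| \leq r+1 \text{ and } v \in X^{k}, \label{eq:depth} \\
4N(r+1)\, \En(\varphi)^{1/p} \leq 1/2. \label{eq:small}
\end{gather}

\emph{Step 1: a distribution on labels.} For $u \in M_{k}$, let $\sigma(u) = \sum_{g} \varphi(ug)$ and $\psi(u) = \varphi(u)/\sigma(u)$. The number $\sigma(u)$ depends only on the address of $u$, and is at least $1$. Hence
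\begin{equation} \label{eq:sumone}
\sum_{g \in G} \psi(ug) = 1 \quad \text{for all } u \in M_{k}.
\end{equation}
For $s \in S$ and $v \in X^{k}$, put
\[ a_{s}(v) = \sum_{g} |\varphi(svg) - \varphi(vg)|, \qquad e_{s}(v) = \sum_{g} |\psi(svg) - \psi(vg)|. \]
Since $|\sigma(sv) - \sigma(v)| \leq a_{s}(v)$, we have
\[ e_{s}(v) \leq \frac{a_{s}(v)}{\sigma(sv)} + \sigma(v) \left| \frac{1}{\sigma(sv)} - \frac{1}{\sigma(v)} \right| \leq 2a_{s}(v). \]
The element $svg$ has the label $s|_{v}\, g$. Thus each of the two sums has at most $2N$ non-zero terms, and these satisfy $|g| \leq r+1$. In particular, $a_{s}(v)^{p} \leq (2N)^{p} \sum_{g} |\varphi(svg) - \varphi(vg)|^{p}$. Summing over $v$ and using \eqref{eq:small}, we find
\begin{equation} \label{eq:e}
(r+1) \Big( \sum_{v \in X^{k}} e_{s}(v)^{p} \Big)^{1/p} \leq \frac{1}{2}.
\end{equation}

\emph{Step 2: writing labels on the stack.} Define $f_{j} \colon M_{jk} \rightarrow [0,\infty)$ as follows. Let $f_{0}$ be the characteristic function of $1 \in M_{0} = G$, and let
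\[ f_{j+1}(y) = \sum \psi(u) f_{j}(m), \]
where the sum is over all factorizations $y = um$ with $u \in M_{k}$ and $m \in M_{jk}$. In other words, $f_{j}(y)$ is the total weight of the stack words
\begin{equation} \label{eq:word}
v_{1} [g_{1}]\, v_{2} [g_{2}] \cdots v_{j} [g_{j}] \qquad (v_{i} \in X^{k})
\end{equation}
that have the value $y$, where such a word has weight $\prod_{i} \psi(v_{i} g_{i})$. By Lemma \ref{lemma:stack}(3), for any $u \in M_{k}$ and $m \in M_{jk}$,
\begin{equation} \label{eq:rec}
f_{j+1}(um) = \sum_{g \in G} \psi(ug^{-1})\, f_{j}(gm).
\end{equation}
Induction, using \eqref{eq:sumone} and \eqref{eq:rec}, shows that $\sum_{h \in G} f_{j}(yh) = 1$ for all $y \in M_{jk}$.

If $f_{j}(y) \neq 0$, then $y$ is the value of a word \eqref{eq:word} in which $|g_{i}| \leq r$ for all $i$. Let $h_{i}$ be the label of $v_{1} g_{1} \cdots v_{i} g_{i}$. Then $h_{0} = 1$ and $h_{i} = h_{i-1}|_{v_{i}}\, g_{i}$, so \eqref{eq:depth} gives $|h_{i}| \leq r+1$ by induction. Thus $f_{j}$ is supported on elements whose labels have length at most $r+1$.

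\emph{Step 3: the effect of the top of the stack.} All norms in this step are $\ell^{p}$-norms of functions of $m \in M_{jk}$. Let
\[ D_{j} = \max_{s \in S} \| f_{j}(sm) - f_{j}(m) \|. \]
Since left multiplication by $G$ permutes $M_{jk}$, the triangle inequality gives $\| f_{j}(gm) - f_{j}(m) \| \leq |g| D_{j}$ for all $g \in G$.

Fix $s \in S$ and $v \in X^{k}$. We apply \eqref{eq:rec} with $u = sv$ and with $u = v$. By \eqref{eq:sumone},
\[ f_{j+1}(svm) - f_{j+1}(vm) = \sum_{g} \big( \psi(svg^{-1}) - \psi(vg^{-1}) \big) \big( f_{j}(gm) - f_{j}(m) \big). \]
Only terms with $|g| \leq r+1$ occur, so this function of $m$ has norm at most $e_{s}(v)(r+1)D_{j}$. Each element of $M_{(j+1)k}$ is uniquely of the form $vm$. Summing $p$th powers over $v$ and using \eqref{eq:e}, we get $D_{j+1} \leq D_{j}/2$. As $D_{0} \leq 2$, it follows that
\begin{equation} \label{eq:decay}
D_{j} \leq 2^{1-j}.
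\end{equation}
In the same way, $f_{j+1}(vm) - f_{j}(m) = \sum_{g} \psi(vg^{-1}) ( f_{j}(gm) - f_{j}(m) )$, and therefore
\begin{equation} \label{eq:vertical}
\| f_{j+1}(vm) - f_{j}(m) \| \leq r D_{j} \quad \text{for each } v \in X^{k}.
\end{equation}

\emph{Step 4: the witness function.} Each $y \in M$ is uniquely of the form $wm$, where $w \in X^{i}$, $0 \leq i < k$, and $m \in M_{jk}$. Define $W(y) = f_{j}(m)$. Property (1) of Definition \ref{def:witness} was proved in Step 2.

For $s \in S$, we have $W(sy) - W(y) = f_{j}(s|_{w}\, m) - f_{j}(m)$, and $s|_{w} \in S$. Hence
\[ \sum_{y \in M_{i+jk}} |W(sy) - W(y)|^{p} \leq d^{i} D_{j}^{p}. \]
For $x \in X$, we have $W(xy) = W(y)$ unless $i = k-1$. In that case $xw \in X^{k}$, and \eqref{eq:vertical} gives
\[ \sum_{y \in M_{i+jk}} |W(xy) - W(y)|^{p} \leq d^{i} r^{p} D_{j}^{p}. \]
By \eqref{eq:decay}, both bounds are summable over $i<k$ and $j \geq 0$. This proves property (2).
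\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cutoffs of Small Energy} \label{section:cutoffs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We construct cutoffs in three ways, one for each part of the main theorem.

\subsection{Rates of contraction}

\begin{proposition} \label{prop:rate}
Suppose that there are $n \geq 1$, $0 < \mu < 1$, and $C \geq 0$ such that, in some word metric on $G$, the sections of each element of length $l$ at words of length $n$ have length at most $\mu^{n} l + C$. If $d \mu^{p} < 1$, then $G$ is $p$-thin.
\end{proposition}

\begin{proof}
We iterate the hypothesis and pass to the word metric defined by $S$. This gives an integer $C_{1} \geq 1$ such that
\[ \big| g|_{v} \big| \leq C_{1} ( \mu^{k} |g| + 1 ) \]
whenever $k$ is a multiple of $n$ and $v \in X^{k}$. For such a $k$, and for $u \in M_{k}$, let $\lambda(u)$ be the least length of an element $g$ such that $u = gv$ for some $v \in X^{k}$. If there is no such element, let $\lambda(u) = \infty$. Set
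\[ \varphi(u) = \max \{ 0,\ 1 - \mu^{k} \lambda(u) \}. \]
Then $\varphi = 1$ on $X^{k}$. If $\varphi(u)>0$, then $u = g(v)\, g|_{v}$ with $|g| < \mu^{-k}$, so the label of $u$ has length at most $r = 2C_{1}$. Thus $\varphi$ is a cutoff of radius $r$.

The support of $\varphi$ has at most $N d^{k}$ elements, where $N$ is the size of the ball of radius $r$ in $G$. Also $|\varphi(su) - \varphi(u)| \leq \mu^{k}$ for $s \in S$. It follows that $\En(\varphi) \leq 2N (d\mu^{p})^{k}$, which tends to zero.
\end{proof}

\subsection{Bounded groups}

\begin{proposition} \label{prop:bounded}
If $G$ is bounded and $p>1$, then $G$ is $p$-thin.
\end{proposition}

\begin{proof}
Choose $A$ so that, for each $s \in S$ and each $n$, at most $A$ words $w \in X^{n}$ satisfy $s|_{w} \neq 1$. Let
\[ U_{j} = \{ tv \mid t \in S,\ v \in X^{j} \} \subseteq M_{j}. \]
The set $U_{j}$ contains $X^{j}$, its elements have labels in $S$, and $|U_{j} \setminus X^{j}| \leq A|S|$.

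Fix $k$. For $1 \leq j \leq k$, let $\pi_{j} \colon M_{k} \rightarrow M_{j}$ remove the top $k-j$ letters of the stack; that is, $\pi_{j}(wm) = m$ for $w \in X^{k-j}$. Let $\chi_{j}(u)$ be $1$ if $\pi_{j}(u) \in U_{j}$, and $0$ otherwise. The function
\[ \varphi = \frac{1}{k} \sum_{j=1}^{k} \chi_{j} \]
is a cutoff of depth $k$ and radius $1$. Fix $s \in S$, and call a pair $(u,j)$ a \emph{jump} if $\chi_{j}(su) \neq \chi_{j}(u)$.

We first count the jumps with a given $j$. Write $u = wm$, with $m \in M_{j}$, and let $t = s|_{w} \in S$, so that $\pi_{j}(su) = tm$. At a jump, exactly one of $m$ and $tm$ lies in $U_{j}$. In particular $t \neq 1$, which leaves at most $A$ choices for $w$. The element that lies in $U_{j}$ cannot lie in $X^{j}$, since otherwise the other would lie in $U_{j}$ as well. This leaves at most $2A|S|$ choices for $m$. Adding over $j$, we conclude that
\[ \sum_{u \in M_{k}} |\varphi(su) - \varphi(u)| \leq 2A^{2}|S|. \]

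We next count the jumps with a given $u$. Let $(u,j')$ be a jump. The elements $\pi_{j'}(u)$ and $\pi_{j'}(su)$ differ by left multiplication by an element of $S$, and one of them lies in $U_{j'}$. In some order they are therefore $tv$ and $t'tv$, where $t, t' \in S$ and $v \in X^{j'}$. Suppose that $1 \leq j \leq j' - c$, and write $v = wv'$ with $v' \in X^{j}$. Then $\pi_{j}(u)$ and $\pi_{j}(su)$ are, in some order,
\[ t|_{w}\, v' \quad \text{and} \quad (t't)|_{w}\, v'. \]
Both lie in $U_{j}$ by Convention \ref{conv:S}, so $(u,j)$ is not a jump. Taking $j'$ maximal, we see that $u$ occurs in at most $c$ jumps. Thus $|\varphi(su) - \varphi(u)| \leq c/k$.

The two estimates give $\En(\varphi) \leq 2A^{2}|S| (c/k)^{p-1}$, which tends to zero.
\end{proof}

\subsection{Conformal dimension}

A \emph{path} in $M_{k}$ is a sequence $u_{0}, \ldots, u_{t}$ such that $u_{0} \in X^{k}$ and $u_{i} = s_{i} u_{i-1}$, with $s_{i} \in S$. The next lemma says that a path cannot acquire a long label while it stays in a small part of the limit space.

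\begin{lemma} \label{lemma:holonomy}
Let $\varrho$ be a metric that induces the topology of $\J$. There are $\delta>0$ and $k_{0}$ with the following property. Let $u_{0}, \ldots, u_{t}$ be a path in $M_{k}$, where $k \geq k_{0}$, and let $v_{i}$ be the address of $u_{i}$. If some set of diameter less than $\delta$ meets all of the tiles $T_{v_{i}}$, then the label of $u_{t}$ is in $S$.
\end{lemma}

\begin{proof}
Fix $z \in \J$, and let $Z$ be the finite set of sequences that represent $z$. Say that a triple $(\zeta, \zeta', h) \in Z \times Z \times S$ \emph{holds at level $n$} if $s \zeta_{n} = \zeta'_{n} h$ for some $s \in S$. Removing the top letter shows that a triple that holds at level $n+1$ also holds at level $n$. Call a triple \emph{permanent} if it holds at every level. There are finitely many triples, so there is $j(z)$ such that each triple that holds at level $j(z)$ is permanent.

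Suppose that $(\zeta, \zeta', h)$ and $(\zeta', \zeta'', h')$ are permanent. For each $n$, there are $s, s' \in S$ with $s's\, \zeta_{n+c} = \zeta''_{n+c}\, h'h$. Removing the top $c$ letters gives $s'' \zeta_{n} = \zeta''_{n}\, h'h$ for some $s'' \in \N$. The case $n=0$ shows that $h'h \in S$, and the general case shows that $(\zeta, \zeta'', h'h)$ is permanent.

Let $O_{z}$ be the complement of the union of the tiles of level $j(z)$ that do not contain $z$. It is an open neighborhood of $z$. Cover $\J$ by finitely many of the sets $O_{z}$. Let $\delta$ be a Lebesgue number for this cover, and let $k_{0}$ be the largest $j(z)$ that occurs in it.

Now consider a path as in the statement. All of the tiles $T_{v_{i}}$ meet a single member $O_{z}$ of the cover. Let $v'_{i}$ be the suffix of $v_{i}$ of length $j(z)$. The tile $T_{v'_{i}}$ contains $T_{v_{i}}$, so it meets $O_{z}$, and hence contains $z$. Therefore $v'_{i}$ is a suffix of some sequence $\zeta^{i}$ that represents $z$. Put $h_{i} = s_{i}|_{v_{i-1}}$, so that $s_{i} v_{i-1} = v_{i} h_{i}$. Removing the top $k - j(z)$ letters shows that $(\zeta^{i-1}, \zeta^{i}, h_{i})$ holds at level $j(z)$, and so is permanent. By the second paragraph and induction, $h_{t} \cdots h_{1} \in S$. This product is the label of $u_{t}$.
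\end{proof}

\begin{proposition} \label{prop:metric}
Suppose that $\J$ has a metric $\varrho$, inducing its topology, for which
\[ \sum_{v \in X^{k}} (\diam T_{v})^{p} \rightarrow 0 \quad \text{as } k \rightarrow \infty. \]
Then $G$ is $p$-thin.
\end{proposition}

\begin{proof}
Let $\delta$ and $k_{0}$ be as in Lemma \ref{lemma:holonomy}, and let $k \geq \max \{ k_{0}, c \}$. Choose a point $z_{v} \in T_{v}$ for each $v \in X^{k}$. The \emph{cost} of a path with addresses $v_{0}, \ldots, v_{t}$ is $\sum_{i} \varrho(z_{v_{i-1}}, z_{v_{i}})$. Let $\lambda(u)$ be the infimum of the costs of the paths that end at $u$, or $\infty$ if there are none, and set
\[ \varphi(u) = \max \{ 0,\ 1 - \lambda(u)/\delta \}. \]
Then $\varphi = 1$ on $X^{k}$. Along a path of cost less than $\delta$, the points $z_{v_{i}}$ form a set of diameter less than $\delta$. By Lemma \ref{lemma:holonomy}, $\varphi$ is a cutoff of radius $1$.

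Fix $s \in S$. If $u$ has the address $v$, then $|\varphi(su) - \varphi(u)| \leq \varrho(z_{v}, z_{s(v)})/\delta$. For each $v$, the left side is non-zero for at most $2|S|$ choices of $u$. Let $v'$ and $v''$ be the suffixes of $v$ and $s(v)$ of length $k-c$. An element of $\N$ carries $v'$ to $v''$, so $T_{v'}$ meets $T_{v''}$ by Lemma \ref{lemma:limit}. Hence
\[ \varrho(z_{v}, z_{s(v)}) \leq \diam T_{v'} + \diam T_{v''}. \]
As $v$ ranges over $X^{k}$, each word of length $k-c$ occurs $d^{c}$ times as $v'$ and $d^{c}$ times as $v''$. It follows that
\[ \En(\varphi) \leq 2^{p+1} |S|\, \delta^{-p} d^{c} \sum_{w \in X^{k-c}} (\diam T_{w})^{p}, \]
which tends to zero.
\end{proof}

The remaining step is a standard volume estimate.

\begin{proposition} \label{prop:confdim}
If $p > Q(G)$, then $G$ is $p$-thin.
\end{proposition}

\begin{proof}
Choose $Q<p$ and an Ahlfors $Q$-regular metric $\varrho$ that is quasisymmetrically equivalent to a visual metric $\varrho_{0}$, with constants $C$ and $\theta$. For $v \in X^{k}$, choose $z_{v} \in T_{v}$, and let $B_{v}$ be the open $\varrho_{0}$-ball of radius $2C\theta^{k}$ about $z_{v}$. It contains $T_{v}$. We take $k$ large, so that $B_{v} \neq \J$.

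The balls $B_{v}$ have bounded overlap. Indeed, there is a constant $k_{1}$ such that each $z \in B_{v}$ lies in a tile of level $k-k_{1}$ that meets a tile of that level containing $z_{v}$. A tile meets at most $|\N|$ tiles of its own level. Given $z$, there are thus at most $|\N|^{3}$ possibilities for the suffix of $v$ of length $k-k_{1}$, and at most $d^{k_{1}} |\N|^{3}$ possibilities for $v$.

Let $t_{v}$ be the $\varrho$-distance from $z_{v}$ to the complement of $B_{v}$. By \eqref{eq:qs}, the $\varrho$-diameter of $T_{v}$ is at most $2Ht_{v}$. The open $\varrho$-ball of radius $t_{v}$ about $z_{v}$ lies in $B_{v}$, and its mass is comparable to $t_{v}^{Q}$. Since $\J$ has finite mass, the sums $\sum_{v \in X^{k}} (\diam_{\varrho} T_{v})^{Q}$ are bounded independently of $k$. The largest diameter of a tile of level $k$ tends to zero in $\varrho_{0}$, and hence in $\varrho$, by compactness. As $p>Q$, the hypothesis of Proposition \ref{prop:metric} is satisfied.
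\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem} \label{section:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Main Theorem]
By Propositions \ref{prop:action} and \ref{prop:witness}, it is enough to show that $G$ is $p$-thin. In cases (2) and (3), this is the content of Propositions \ref{prop:bounded} and \ref{prop:confdim}.

For (1), write $g \in G$ as a product of $\lceil |g|/2 \rceil$ elements of the form $s's$, with $s, s' \in S$. By Convention \ref{conv:S},
\[ \big| g|_{v} \big| \leq (|g|+1)/2 \quad \text{for all } v \in X^{c}. \]
Proposition \ref{prop:rate} applies with $n = c$ and $\mu = 2^{-1/c}$, and shows that $G$ is $p$-thin for all $p > c \log_{2} d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
Take $p=2$ in the main theorem. A group generated by a bounded automaton is contracting \cite{BN}, so part (2) applies to it. This includes the Grigorchuk group, and answers Question \ref{question}. If $Q(G)<2$, then part (3) applies. Finally, the iterated monodromy group of a postcritically finite rational map is finitely generated and contracting, and its limit space is the Julia set \cite{Nek05}. Its conformal dimension is less than $2$ when the Julia set is not the whole sphere; see \cite{MBNZ}.
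\end{proof}

\begin{remark}
For R\"over's group, Proposition \ref{prop:rate} is already enough. In the notation of Remark \ref{rem:grig}, the set $\{ 1, b_{1}, b_{2}, b_{3} \}$ is a subgroup, so a shortest word for $g$ alternates between $a$ and the $b_{i}$. The sections of $g$ at $0$ and $1$ therefore have length at most $(|g|+1)/2$. We may take $n=1$ and $\mu = 1/2$, and then $d\mu^{p} = 2^{1-p} < 1$ for every $p>1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHM}
James Belk, James Hyde, and Francesco Matucci.
\newblock Finite germ extensions.
\newblock {\em arXiv:2407.03149}, 2024.

\bibitem{BN}
Ievgen Bondarenko and Volodymyr Nekrashevych.
\newblock Post-critically finite self-similar groups.
\newblock {\em Algebra Discrete Math.}, (4):21--32, 2003.

\bibitem{Bourdon}
Marc Bourdon.
\newblock Cohomologie et actions isom\'etriques propres sur les espaces $L_{p}$.
\newblock In {\em Geometry, topology, and dynamics in negative curvature}, London Math. Soc. Lecture Note Ser. 425. Cambridge Univ. Press, 2016.

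\bibitem{Carrasco}
Matias Carrasco Piaggio.
\newblock Conformal dimension and canonical splittings of hyperbolic groups.
\newblock {\em Geom. Funct. Anal.}, 24(3):922--945, 2014.

\bibitem{CCJJV}
Pierre-Alain Cherix, Michael Cowling, Paul Jolissaint, Pierre Julg, and Alain Valette.
\newblock {\em Groups with the Haagerup property}.
\newblock Progress in Mathematics 197. Birkh\"auser, 2001.

\bibitem{Farley03}
Daniel Farley.
\newblock Proper isometric actions of Thompson's groups on Hilbert space.
\newblock {\em Int. Math. Res. Not.}, (45):2409--2414, 2003.

\bibitem{Farley14}
Daniel Farley.
\newblock Local similarity groups with context-free co-word problem.
\newblock arXiv preprint, 2014.

\bibitem{Hughes}
Bruce Hughes.
\newblock Local similarities and the Haagerup property.
\newblock {\em Groups Geom. Dyn.}, 3(2):299--315, 2009.
\newblock With an appendix by Daniel S. Farley.

\bibitem{Kigami}
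Jun Kigami.
\newblock {\em Conductive homogeneity of compact metric spaces and construction of $p$-energy}.
\newblock Memoirs of the European Mathematical Society 5. EMS Press, 2023.

\bibitem{KZ}
Shigeo Kusuoka and Xian Yin Zhou.
\newblock Dirichlet forms on fractals: Poincar\'e constant and resistance.
\newblock {\em Probab. Theory Related Fields}, 93(2):169--196, 1992.

\bibitem{LS}
J.~Lehnert and P.~Schweitzer.
\newblock The co-word problem for the Higman-Thompson group is context-free.
\newblock {\em Bull. Lond. Math. Soc.}, 39(2):235--241, 2007.

\bibitem{MBNZ}
Nicol\'as Matte Bon, Volodymyr Nekrashevych, and Tianyi Zheng.
\newblock Liouville property for groups and conformal dimension.
\newblock arXiv preprint, 2023.

\bibitem{Matui}
Hiroki Matui.
\newblock Topological full groups of one-sided shifts of finite type.
\newblock {\em J. Reine Angew. Math.}, 705:35--84, 2015.

\bibitem{Nek04}
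Volodymyr Nekrashevych.
\newblock Cuntz-Pimsner algebras of group actions.
\newblock {\em J. Operator Theory}, 52(2):223--249, 2004.

\bibitem{Nek05}
Volodymyr Nekrashevych.
\newblock {\em Self-similar groups}.
\newblock Mathematical Surveys and Monographs 117. Amer. Math. Soc., 2005.

\bibitem{Nek18}
Volodymyr Nekrashevych.
\newblock Finitely presented groups associated with expanding maps.
\newblock In {\em Geometric and cohomological group theory}, London Math. Soc. Lecture Note Ser. 444. Cambridge Univ. Press, 2018.

\bibitem{Rover}
Claas~E. R\"over.
\newblock Constructing finitely presented simple groups that contain Grigorchuk groups.
\newblock {\em J. Algebra}, 220(1):284--313, 1999.

\bibitem{Yu}
Guoliang Yu.
\newblock Hyperbolic groups admit proper affine isometric actions on $l^{p}$-spaces.
\newblock {\em Geom. Funct. Anal.}, 15(5):1144--1151, 2005.

\end{thebibliography}

\end{document}
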